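\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\n}{\{1,\ldots,n\}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Metric $X_p$ inequalities by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the metric $X_p$ inequality of Naor and Schechtman, with a constant of the optimal order $p/\log p$ and for the optimal range $m\ge\sqrt{n/k}$ of the scaling parameter. We interpolate a function on the discrete torus with cosine weights and apply the linear $X_p$ inequality to the gradient of the interpolant. The linear inequality, with its sharp dependence on $p$, is deduced from the mean value theorem. No martingales, Riesz transforms or Fourier expansions are used.
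\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nontechnical overview}
Suppose that $2<q<p<\infty$. The classical way to rule out a bi-Lipschitz embedding of $L_q$ into $L_p$ is to differentiate it~\cite{Man72}, thus producing a linear embedding that is forbidden by a theorem of Paley~\cite{Pal36}. Naor and Schechtman~\cite{NS16} found an obstruction that involves only distances within finite sets of points. This is their metric $X_p$ inequality. It applies also to grids and to H\"older mappings, for which there is no derivative to work with.

We show here that the metric $X_p$ inequality can nevertheless be proved by differentiation. The function that we differentiate is an explicit interpolant of the given discrete function. Its gradient is controlled, with constant $1$, by the two kinds of increments that appear on the right-hand side of the inequality, and so the metric inequality follows at once from its linear counterpart. The whole argument, including a proof of the linear inequality, takes about two pages. It uses only calculus and the inequalities of Jensen, Minkowski and Bessel.

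\subsection{Detailed statements and technical background}
Scalars are real and logarithms are natural. Let $e_1,\ldots,e_n$ be the coordinate vectors of $\R^n$, and write $\e_S=\sum_{j\in S}\e_je_j$ for $\e\in\{-1,1\}^n$ and $S\subseteq\n$. Our goal is to prove the following statement.

\begin{theorem}[Metric $X_p$ inequality]\label{thm:main}
Let $p\in[2,\infty)$, $m,n\in\N$ and $k\in\n$, with $m\ge\sqrt{n/k}$. Then every $f:\Z_{4m}^n\to L_p$ satisfies
\begin{multline}\label{eq:main}
\frac{1}{\binom nk}\sum_{\substack{S\subseteq\n\\|S|=k}}
\frac{\E\big[\|f(x+2m\e_S)-f(x)\|_{L_p}^p\big]}{m^p}\\
\le\Big(\frac{11p}{\log p}\Big)^p\bigg(\frac kn\sum_{j=1}^n\E\big[\|f(x+e_j)-f(x)\|_{L_p}^p\big]
+\Big(\frac kn\Big)^{\frac p2}\E\big[\|f(x+\e)-f(x)\|_{L_p}^p\big]\bigg),
\end{multline}
where $(x,\e)$ is uniformly distributed on $\Z_{4m}^n\times\{-1,1\}^n$.
\end{theorem}

The main theorem of Naor and Schechtman~\cite[Theorem~1.2]{NS16} is~\eqref{eq:main}, with an unspecified universal constant in place of $11$, under the assumption $m\ge n^{3/2}(\log p)/\sqrt k+pn$. Since $pn\ge\sqrt{n/k}$, it is contained in Theorem~\ref{thm:main}. As shown in~\cite{NS16}, the order $p/\log p$ cannot be improved, and if $p>2$ and $k$ is large in terms of $p$, then $m$ has to be at least a $p$-dependent multiple of $\sqrt{n/k}$.

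\medskip
\noindent{\bf Probabilistic notation.} Below, $x$, $\e$ and $S$ are independent and uniformly distributed on the discrete torus, on $\{-1,1\}^n$ and on the $k$-element subsets of $\n$, respectively. For a real random variable $Z$ we write $\|Z\|_p=(\E[|Z|^p])^{1/p}$, the expectation being over all the randomness in $Z$. The $\ell_q$ norm of a vector $a\in\R^n$ is denoted $|a|_q$.

\subsection{Smoothing, Riesz transforms and martingales}
The model for~\eqref{eq:main} is the linear $X_p$ inequality, which is Lemma~\ref{lem:linear} below. It is due to Johnson, Maurey, Schechtman and Tzafriri~\cite{JMST79}, and with the sharp order $p/\log p$ to Johnson, Schechtman and Zinn~\cite{JSZ85}. The proof in~\cite{NS16} applies it to averages of $f$ over large boxes, and controls the resulting errors through combinatorial identities of~\cite{GMN11}.

Naor~\cite{Nao16} reached the range $m\ge\sqrt{n/k}$, with a constant of order $p^4/\log p$. He reduced the problem to an $X_p$ inequality for Rademacher chaos of arbitrary degree, which he derived from the linear inequality and Lust-Piquard's Riesz transform estimates~\cite{Lus98}. Another route to this range, through a convolution inequality, was proposed in~\cite[Section~6]{NS16} and is the subject of~\cite{JLZZ26}.

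Areshidze~\cite{Are26} obtained the optimal range together with the optimal order of the constant. A note added to~\cite{Are26} reports an independent proof of the sharp dependence on $p$ by Y.~Zhang and Y.~Yang, based on a square function estimate. Thus, apart from the explicit constant and the modulus ($4m$, rather than $8m$ as in~\cite{Nao16,Are26}), the statement of Theorem~\ref{thm:main} is known, and our contribution is its proof.

The simplest earlier proof that we know is that of~\cite{Are26}. It has three parts: Naor's reduction to Rademacher chaos; estimates for the increments and the conditional variances of the martingale that reveals the coordinates of the cube in a random order; and Hitczenko's sharp Rosenthal inequality for general martingales~\cite{Hit90}, which is quoted and is the source of the factor $p/\log p$. Here the first two parts are replaced by the computation of one gradient. In place of the third we need only the linear inequality for fixed real coefficients, which we prove in half a page.

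\subsection{Linearization}
The following proposition compares an arbitrary function on the discrete torus to a random linear functional. Note that $k$ and $m$ play no role in it.

\begin{proposition}[Linearization]\label{prop:lin}
Let $p\in[2,\infty)$ and $N,n\in\N$. For every $f:\Z_N^n\to\R$ there is a bounded random vector $A=(A_1,\ldots,A_n)\in\R^n$ such that for all $j\in\n$ and $v\in\Z^n$,
\begin{align}
\|A_j\|_p&\le\|f(x+e_j)-f(x)\|_p,\label{eq:coordinate}\\
\big\||A|_2\big\|_p&\le\|f(x+\e)-f(x)\|_p,\label{eq:euclidean}\\
\|f(x+2v)-f(x)\|_p&\le\pi\|\langle A,v\rangle\|_p+2\|f(x+\e)-f(x)\|_p.\label{eq:increment}
\end{align}
\end{proposition}

Several earlier ideas enter its proof. The strategy of smoothing $f$ and then invoking a linear inequality is that of~\cite{MN08,GMN11,NS16}. The closest precedent is the work of Cheng, Wang and Xiang~\cite{CWX26} on the metric cotype of $L_1$. They pass to the continuous torus, convolve with a kernel of finite Fisher information, bound the gradient by Bessel's inequality, and integrate along coordinate directions. Bessel's inequality is also how the conditional variances are bounded in~\cite{Are26}. Our expression for a derivative as a correlation with a normalized biased sign is the Margulis--Russo formula (see~\cite[Section~8.4]{OD14}), and a formula of this kind is central to the work of Ivanisvili, van Handel and Volberg~\cite{IVV20} on Enflo type. Writing the bias as a sine is the classical variance-stabilizing substitution from statistics. What we add is the observation that a single interpolant satisfies \eqref{eq:coordinate}, \eqref{eq:euclidean} and~\eqref{eq:increment} simultaneously, so that chaos of higher degree never has to be considered.

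\section{Preliminaries}\label{sec:prelim}

This section proves the linear inequality of~\cite{JMST79,JSZ85}; a reader who prefers to quote it can go directly to Section~\ref{sec:proof}. We split one factor off the $p$th power and bound what remains by the moment that is being estimated. This device is standard for Rosenthal-type inequalities, and it is used for positive matrices in~\cite[Lemma~7.4]{NS16}.

\begin{lemma}[Linear $X_p$ inequality]\label{lem:linear}
Let $p\in[2,\infty)$ and $K\eqdef 3p/\log p$. For all $a\in\R^n$ and $k\in\n$,
\begin{equation}\label{eq:linear}
\|\langle a,\e_S\rangle\|_p\le K\max\bigg\{\Big(\frac kn\Big)^{\frac1p}|a|_p,\Big(\frac kn\Big)^{\frac12}|a|_2\bigg\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $X=\langle a,\e_S\rangle$ and $X_j=\langle a,\e_{S\setminus\{j\}}\rangle$. By homogeneity we may assume that $\|X\|_p=1$. Let $\E_j$ denote expectation conditioned on the event $j\in S$, whose probability is $k/n$. Then
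\begin{equation}\label{eq:delete}
\E_j\big[|X_j|^p\big]\le1.
\end{equation}
Indeed, let $T$ be obtained from $S$ by deleting $j$ if $j\in S$, and deleting a uniformly random element otherwise. By symmetry $T$ is uniform among the $(k-1)$-element subsets of $\n\setminus\{j\}$, so the left-hand side of~\eqref{eq:delete} equals $\E[|\langle a,\e_T\rangle|^p]$. Since $\langle a,\e_T\rangle$ is the average of $X$ over the sign of the deleted element, \eqref{eq:delete} follows from Jensen's inequality.

The function $\psi(t)=|t|^{p-2}t$ has derivative $(p-1)|t|^{p-2}$. Expand the first factor in $|X|^p=X\psi(X)$, average the $j$th term over $\e_j$, and use the mean value theorem to get
\begin{multline}\label{eq:mvt}
1=\E[X\psi(X)]=\frac kn\sum_{j=1}^na_j\,\E_j\bigg[\frac{\psi(X_j+a_j)-\psi(X_j-a_j)}{2}\bigg]\\
\le\frac{pk}{n}\sum_{j=1}^na_j^2\,\E_j\big[(|X_j|+|a_j|)^{p-2}\big]
\le\frac{pk}{n}\sum_{j=1}^na_j^2(1+|a_j|)^{p-2}.
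\end{multline}
The last step is Jensen's inequality together with the bound $\E_j[(|X_j|+|a_j|)^p]\le(1+|a_j|)^p$, which follows from~\eqref{eq:delete} and Minkowski's inequality.

If $0\le t\le(\log p)/(2p)$ then $(1+t)^{p-2}\le e^{pt}\le\sqrt p$, while for larger $t$ we have $1+t\le Kt$. Hence $(1+t)^{p-2}\le\sqrt p+(Kt)^{p-2}$ for all $t\ge0$. Also, $p\le p^{3/2}\le K^2/2$, because $\log p\le 2p^{1/4}$. So~\eqref{eq:mvt} gives
$$
1\le\frac kn\Big(p^{\frac32}|a|_2^2+pK^{p-2}|a|_p^p\Big)\le\frac12\Big(\frac knK^2|a|_2^2+\frac knK^p|a|_p^p\Big).
$$
One of the two terms in the last parentheses is therefore at least $1$, which is~\eqref{eq:linear}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first deduce the theorem from Proposition~\ref{prop:lin}, and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $f:\Z_{4m}^n\to\R$, since the general case follows by applying this case to $x\mapsto f(x)(\omega)$ and integrating over $\omega$. Denote
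$$
R\eqdef\bigg(\frac kn\sum_{j=1}^n\|f(x+e_j)-f(x)\|_p^p+\Big(\frac kn\Big)^{\frac p2}\|f(x+\e)-f(x)\|_p^p\bigg)^{\frac1p}.
$$
Then $\|f(x+\e)-f(x)\|_p\le R\sqrt{n/k}\le mR$. Let $A$ be the random vector of Proposition~\ref{prop:lin}, taken to be independent of $(\e,S)$. By Lemma~\ref{lem:linear} applied to each value of $A$, followed by~\eqref{eq:coordinate} and~\eqref{eq:euclidean},
$$
\|\langle A,\e_S\rangle\|_p^p\le K^p\,\E\bigg[\frac kn\sum_{j=1}^n|A_j|^p+\Big(\frac kn\Big)^{\frac p2}|A|_2^p\bigg]\le K^pR^p.
$$
Now use~\eqref{eq:increment} with $v=m\e_S$ for each value of $(\e,S)$, and take the $L_p$ norm over $(\e,S)$. This yields
$$
\|f(x+2m\e_S)-f(x)\|_p\le\pi m\|\langle A,\e_S\rangle\|_p+2mR\le\Big(\frac{3\pi p}{\log p}+2\Big)mR\le\frac{11p}{\log p}\,mR,
$$
where the last step holds because $p/\log p\ge e$. This is~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
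Let $w(t)=(1+\cos t)/2$ for $|t|\le\pi$ and $w(t)=0$ otherwise, so that $w\in C^1(\R)$. Define $F:\Z_N^n\times\R^n\to\R$ by
$$
F(x,y)\eqdef\sum_{z\in(1+2\Z)^n}f(x+z)\prod_{j=1}^nw\Big(y_j-\frac{\pi z_j}{2}\Big).
$$
The sum is locally finite, so $F$ has a continuous gradient $\nabla F$ with respect to $y$. A shift of the summation index shows that
\begin{equation}\label{eq:shift}
\forall\,v\in\Z^n,\qquad F(x+2v,y)=F(x,y+\pi v).
\end{equation}
If $y$ lies in the cube $Q\eqdef(-\pi/2,\pi/2)^n$, then only $z\in\{-1,1\}^n$ contribute to the sum, and
\begin{equation}\label{eq:cell}
F(x,y)=\sum_{z\in\{-1,1\}^n}f(x+z)\prod_{j=1}^n\frac{1+z_j\sin y_j}{2}.
\end{equation}

Choose $(x,y)\in\Z_N^n\times Q$ uniformly at random and set
$$
A\eqdef\nabla F(x,y).
$$
Given $(x,y)$, let $\delta_1,\ldots,\delta_n\in\{-1,1\}$ be independent signs with means $\sin y_1,\ldots,\sin y_n$, and let $\E_\delta$ denote conditional expectation given $(x,y)$. Then~\eqref{eq:cell} says that $F(x,y)=\E_\delta[f(x+\delta)]$. Each of the products in~\eqref{eq:cell} has average $2^{-n}$ over $y\in Q$, so the pair $(x,\delta)$ is uniformly distributed on $\Z_N^n\times\{-1,1\}^n$. Consequently,
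$$
g\eqdef f(x+\delta)-f(x)\qquad\text{satisfies}\qquad\|g\|_p=\|f(x+\e)-f(x)\|_p.
$$

\smallskip
\noindent{\bf Proof of~\eqref{eq:coordinate}.} Put $x'=x+\delta-\delta_je_j$, which is uniform on $\Z_N^n$. Differentiating~\eqref{eq:cell} gives
$$
A_j=\frac{\cos y_j}{2}\,\E_\delta\big[f(x'+e_j)-f(x'-e_j)\big].
$$
Hence $\|A_j\|_p\le\frac12\|f(x'+e_j)-f(x'-e_j)\|_p\le\|f(x+e_j)-f(x)\|_p$, by Jensen's inequality and the triangle inequality.

\smallskip
\noindent{\bf Proof of~\eqref{eq:euclidean}.} Given $(x,y)$, the variables $\xi_j\eqdef(\delta_j-\sin y_j)/\cos y_j$ are independent with mean $0$ and variance $1$, so they are orthonormal. Since $\delta_j\cos y_j=\xi_j(1+\delta_j\sin y_j)$, the derivative of~\eqref{eq:cell} can also be written as
$$
A_j=\E_\delta[f(x+\delta)\xi_j]=\E_\delta[g\xi_j].
$$
By Bessel's inequality $|A|_2^2\le\E_\delta[g^2]$. As $p\ge2$, it follows that $|A|_2^p\le\E_\delta[|g|^p]$, and taking expectations gives~\eqref{eq:euclidean}.

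\smallskip
\noindent{\bf Proof of~\eqref{eq:increment}.} Fix $v\in\Z^n$. By~\eqref{eq:shift} and the uniformity of $x$, the function $u\mapsto\E[|\langle\nabla F(x,u),v\rangle|^p]$ on $\R^n$ is $\pi\Z^n$-periodic, so it has the same average on every translate of $Q$. In other words, $\|\langle\nabla F(x,y+tv),v\rangle\|_p=\|\langle A,v\rangle\|_p$ for all $t\in\R$. Using~\eqref{eq:shift} again, and then Minkowski's inequality,
$$
\|F(x+2v,y)-F(x,y)\|_p=\bigg\|\int_0^\pi\langle\nabla F(x,y+tv),v\rangle\,dt\bigg\|_p\le\pi\|\langle A,v\rangle\|_p.
$$
Finally,
$$
\|F(x+2v,y)-f(x+2v)\|_p=\|F(x,y)-f(x)\|_p=\|\E_\delta[g]\|_p\le\|g\|_p,
$$
and~\eqref{eq:increment} follows from the last two displays by the triangle inequality.
\end{proof}

\begin{remark}
The reason for the cosine weights is the following. If $\delta_j$ has mean $s(y_j)$, then the variable $\xi_j$ that represents $\partial/\partial y_j$ has variance $s'(y_j)^2/(1-s(y_j)^2)$. For multilinear interpolation this quantity blows up at the boundary of the cube, while for $s=\sin$ it is identically $1$.
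\end{remark}

\end{document}
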